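\documentclass{article}
\usepackage[margin=0.95in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short count shows that zonoid volumes are not log-submodular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Skorupinski's theorem that in every dimension $d\geq 4$ there are a zonotope $A$ and segments $B,C$, jointly generated by a 2-modular matrix, whose volumes satisfy
\[
    |A||A+B+C|>|A+B||A+C|.
\]
The proofs by Skorupinski and by Fradelizi, Hubard, Manui, Ndiaye, Wang and Zvavitch tabulate the outcome of 70 or more determinant computations. We use a symmetric variant of an example of the latter authors and replace the enumeration by three one-line determinant evaluations and a short count. The same count explains the failure: the difference of the two sides is a positive multiple of the variance minus the mean absolute deviation of a binomial random variable.
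\end{abstract}

\section{Introduction}

For a matrix $V=(v_1,\dots,v_n)\in\R^{d\times n}$, the \emph{zonotope} $Z(V)$ is the Minkowski sum $[0,v_1]+\dots+[0,v_n]$. Its volume is given by the classical formula \cite{Sh}
\begin{equation}\label{eq:vol}
    |Z(V)|=\sum_{I\subseteq\{1,\dots,n\},\ |I|=d}|\det (v_i)_{i\in I}|.
\end{equation}
We call an integer matrix of rank $d$ \emph{2-modular} if each determinant in this sum has absolute value at most $2$, and \emph{unimodular} if each has absolute value at most $1$. Fradelizi, Madiman and Zvavitch \cite{FMZ} conjectured that
\begin{equation}\label{eq:conj}
    |A||A+B+C|\leq|A+B||A+C|
\end{equation}
whenever $A,B,C\subseteq\R^d$ are \emph{zonoids}, that is, Hausdorff limits of zonotopes. This is true for $d\leq 3$ \cite{FMMZ}. Skorupinski \cite{Sk} proved it for a zonotope and two segments whose combined generator matrix is unimodular, and refuted it for every $d\geq4$ with a 2-modular matrix. His example came from a computer search and is verified through a table summarizing its 70 subdeterminants. Independently, Fradelizi, Hubard, Manui, Ndiaye, Wang and Zvavitch \cite{FHMNWZ} gave several counterexamples, also verified by direct computation. Their four-dimensional 2-modular example comes with a table summarizing 126 subdeterminants. A further example in $\R^4$ is recorded by Sra \cite{Sr}.

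\subsection{Results of this paper}

We prove the main theorem of \cite{Sk} (Theorem~\ref{thm:main} below) using nothing beyond \eqref{eq:vol}. In $\R^4$ we take $A=Z(V)$, $B=[0,w]$ and $C=[0,w']$ with
\begin{equation}\label{eq:example}
    V=\left(\begin{array}{ccc|ccc|ccc}
    1&1&1&0&0&0&0&0&0\\
    0&0&0&1&1&1&0&0&0\\
    0&0&0&0&0&0&1&1&1\\
    0&0&1&0&0&1&0&0&1
    \end{array}\right),\qquad
    w=\begin{pmatrix}1\\1\\1\\1\end{pmatrix},\qquad
    w'=\begin{pmatrix}0\\0\\0\\1\end{pmatrix}.
\end{equation}
Section~\ref{sec:box} shows that the nonzero subdeterminants are of three types, and Section~\ref{sec:count} counts them. These two sections are the entire proof. Section~\ref{sec:mult}, which is not needed for the theorem, gives a formula for the difference of the two sides of \eqref{eq:conj} when the columns of $V$ are repeated arbitrarily often.

\paragraph{Relation to the earlier examples}
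What is new here is the argument, not the set of directions. If one copy of $e_2$ and one copy of $e_3$ are removed from \eqref{eq:example}, the result is the example of \cite[Section~3.3]{FHMNWZ}, up to a change of basis and the signs and order of the columns (see Section~\ref{sec:mult}). Our coordinates display a block structure that makes the enumeration unnecessary, and our multiplicities make the three blocks interchangeable. The idea that the failure is caused by the gap between $|x|$ and $x^2$ at $x=\pm2$ appears in both \cite{Sk} and \cite{FHMNWZ}. So does the passage from dimension $4$ to higher dimensions.

\section{Zonotopes over a box}\label{sec:box}

Let $V$ be a matrix whose columns are taken, with repetitions allowed, from the vectors $e_i$ and $e_i+e_4$ in $\R^4$, where $i\in\{1,2,3\}$. Let $w=e_1+e_2+e_3+e_4$ and $w'=e_4$. We sort the columns of $(V|w)$ into four \emph{groups}: for $i\leq3$ the group $G_i$ consists of all copies of $e_i$ and $e_i+e_4$, and $G_4$ consists of $w$ alone. A copy of $e_i$ together with a copy of $e_i+e_4$ is called a \emph{pair}.

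\begin{proposition}\label{prop:types}
Four columns of $(V|w|w')$ have determinant $0$ unless they are of one of the following types.
\begin{enumerate}
    \item[\textup{(I)}] The column $w'$ and one column from each of three groups. Then $|\det|=1$.
    \item[\textup{(II)}] A pair and one column from each of two other groups. Then $|\det|=1$.
    \item[\textup{(III)}] One column from each of the four groups. Then $|\det|=|1-k|$, where $k\in\{0,1,2,3\}$ is the sum of the last entries of the three columns taken from $V$.
\end{enumerate}
In particular, every $(4\times4)$-subdeterminant has absolute value at most $2$.
\end{proposition}

\begin{proof}
Erasing the last row turns $w'$ into $0$ and the columns of the four groups into $e_1$, $e_2$, $e_3$ and $e_1+e_2+e_3$, respectively. So if four columns meet at most two groups, their first three rows have rank at most $2$ and the determinant vanishes. It also vanishes if two of the columns are equal. Every remaining choice is of type (I), (II) or (III).

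For type (I), expand along $w'$ and note that any three of $e_1,e_2,e_3,e_1+e_2+e_3\in\R^3$ have determinant $\pm1$. The other two types reduce to this one. For type (II), subtracting $e_i$ from $e_i+e_4$ leaves $w'$. For type (III), subtracting the other three columns from $w$ leaves $(1-k)w'$.
\end{proof}

\section{The 2-modular counterexample}\label{sec:count}

Now let $V$ be the matrix in \eqref{eq:example}. It has rank $4$, so $(V|w|w')$ is 2-modular by Proposition~\ref{prop:types}. Each of its three blocks is a group with three columns and two pairs, which gives six pairs in all. We add up the absolute values of the subdeterminants according to which of $w$ and $w'$ they use.
\[
\begin{array}{l|c|l|l}
    \text{uses} & \text{type} & \text{columns taken from }V & \text{sum}\\ \hline
    \text{neither} & \text{(II)} & \text{a pair and one column from each other block} & 6\cdot3\cdot3=54\\
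    w\text{ only} & \text{(II)} & \text{a pair and one column outside its block} & 6\cdot6=36\\
    w\text{ only} & \text{(III)} & \text{one column from each block} & 8\cdot1+12\cdot0+6\cdot1+1\cdot2=16\\
    w'\text{ only} & \text{(I)} & \text{one column from each block} & 3^3=27\\
    \text{both} & \text{(I)} & \text{one column from each of two blocks} & \binom32\cdot3^2=27
\end{array}
\]
In the third row we used that $k=0,1,2,3$ occurs in $\binom3k2^{3-k}=8,12,6,1$ ways. By \eqref{eq:vol},
\[
    |Z(V)|=54,\qquad |Z(V|w)|=54+52,\qquad |Z(V|w')|=54+27,\qquad |Z(V|w|w')|=54+52+27+27,
\]
and therefore
\[
    |Z(V)||Z(V|w|w')|=54\cdot160=8640>8586=106\cdot81=|Z(V|w)||Z(V|w')|.
\]

For $d>4$, replace $V$ by $\diag(V,I_{d-4})$ and pad $w$ and $w'$ with zeros. A nonsingular $(d\times d)$-submatrix must contain all $d-4$ new columns, since it would otherwise have a zero row. Up to sign, its determinant is then the $(4\times4)$-determinant of the other four columns. Thus 2-modularity and all four volumes are preserved, and we have proved the following.

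\begin{theorem}[Skorupinski \cite{Sk}]\label{thm:main}
In each dimension $d\geq4$, some 2-modular matrix $(V|w|w')$ with $d$ rows satisfies
\[
    |Z(V)||Z(V|w|w')|>|Z(V|w)||Z(V|w')|.
\]
\end{theorem}

The consequences drawn in \cite[Corollary~3.2]{Sk} follow from the theorem as they do there. One of them, the failure of monotonicity for the ratio of volume to projection volume, can be read off the table.

\begin{corollary}
Let $d\geq4$, let $A=Z(V)$ and $B=[0,w]$ be as above, and let $P$ be the orthogonal projection onto $e_4^\perp$. Then
\[
    \frac{|A+B|}{|P(A+B)|_{d-1}}=\frac{106}{54}<\frac{54}{27}=\frac{|A|}{|PA|_{d-1}}.
\]
\end{corollary}

\begin{proof}
Expanding along $w'$ identifies the terms of \eqref{eq:vol} for $PA$ with the fourth row of the table, and those for $P(A+B)$ with the last two rows.
\end{proof}

\section{Other multiplicities}\label{sec:mult}

Let $V$ be any matrix as in Section~\ref{sec:box} whose groups $G_1,G_2,G_3$ have sizes $n_1,n_2,n_3\geq1$, and put $N=n_1n_2n_3$. Draw one column from each of these groups, uniformly and independently, and let $S$ be the sum of the three last entries.

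\begin{proposition}\label{prop:variance}
We have $\;|Z(V)||Z(V|w|w')|-|Z(V|w)||Z(V|w')|=N^2\bigl(\Var S-\E|S-1|\bigr)$.
\end{proposition}

\begin{proof}
Let $a,b,b',c$ be the sums of the absolute values of the subdeterminants that use neither of $w$ and $w'$, only $w$, only $w'$, and both. The left-hand side is $a(a+b+b'+c)-(a+b)(a+b')=ac-bb'$. Let $p_i$ be the fraction of columns in $G_i$ with last entry $1$, and put $s_i=p_i(1-p_i)$. Then $G_i$ contains $n_i^2s_i$ pairs and $\Var S=s_1+s_2+s_3$. Counting as in Section~\ref{sec:count} gives
\[
    a=N\sum_i n_is_i,\qquad
    b=N\sum_{i\neq j}\frac{n_is_i}{n_j}+N\,\E|S-1|,\qquad
    b'=N,\qquad
    c=N\sum_j\frac1{n_j}.
\]
In $ac-bb'$ the terms with $i\neq j$ cancel, which leaves $N^2\bigl(\sum_i s_i-\E|S-1|\bigr)$.
\end{proof}

This explains the multiplicities in \eqref{eq:example}. They make $S$ binomial with mean $1$, so that $\Var S=\E(S-1)^2$. Since $S-1$ is an integer that takes the value $2$ with positive probability, $\E(S-1)^2>\E|S-1|$.

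For $V=(e_1,e_1,e_1+e_4,e_2,e_2+e_4,e_3,e_3+e_4)$ the proposition gives the difference $12^2\bigl(\frac{13}{18}-\frac23\bigr)=8$. This is the example of \cite[Section~3.3]{FHMNWZ}: in the notation of that paper, it arises by writing the generators $a_1,a_2,a_3,-a_4,-a_5,-a_7,-a_6$ and the directions $e_2,e_1$ in the basis $(a_1,-a_4,-a_7,e_1)$. Merging the two copies of $e_1$ in $V$ into the single column $2e_1$ changes none of the zonotopes. It also preserves 2-modularity, because a subdeterminant of absolute value $2$ has $k=3$ and so does not use $e_1$. Hence Theorem~\ref{thm:main} holds with $d+4$ pairwise non-parallel columns, as it does for the matrix in \cite{Sk}.

\end{document}
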